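\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\oo}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\new}{H^2_{\rm new}}
\newcommand{\tra}{h^2_{\rm tra}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hg}{Hg}

\title{Hodge structures of K3 type of surfaces with $p_g=q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C30, 14J29, 14C15, 14F10}
\keywords{Irregular surfaces, Hodge conjecture, Kuga--Satake construction, Chow motives, Mumford--Tate conjecture}

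\begin{document}

\begin{abstract}
If a surface $S$ with $p_g=q=2$ dominates its Albanese variety $A$, its transcendental cohomology is the sum of that of $A$ and of a Hodge structure $T$ of K3 type. For every such surface we prove the Hodge conjecture and the generalized Hodge conjecture for all tensor powers of $T$. If $-1_A$ lifts to an involution of $S$, we also show that the transcendental Chow motive of $S$ is a summand of the motive of a product of two curves, and we deduce the Tate and Mumford--Tate conjectures for $S$. The proofs use neither a classification nor a deformation of $S$. They rest on exterior powers and on a Kuga--Satake construction in the convolution category of $A$.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a complex surface with $p_g=q=2$ whose Albanese map $\alpha\colon S\to A$ is surjective. There is an orthogonal decomposition
\[
H^2(S,\Q)=\alpha^*H^2(A,\Q)\oplus\new ,
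\]
and $\new$ is of K3 type, that is, it has $h^{2,0}=1$. We write $T$ for its transcendental part. Thus the transcendental cohomology $T_A\oplus T$ of $S$ consists of two Hodge structures of K3 type.

Splittings of this kind have been exploited when the pieces are carried by K3 surfaces geometrically related to $S$. This is so for Laterveer's K3 burgers \cite{Lat}, and for the bidouble covers of Garbagnati and Penegini \cite{GP}, who derive the Tate and Mumford--Tate conjectures from the K3 quotients. Their model is the work of Commelin and Penegini \cite{CP} on the surfaces above. There it is shown that $T$ is always isomorphic to the transcendental Hodge structure of a K3 surface, and it is asked whether the isomorphism is motivated (Question~C). The answer is shown to be positive on the components of the moduli space containing a quotient of a product of curves. The search for K3 quotients is continued in \cite{PePi}. These arguments go family by family, and the surfaces with $p_g=q=2$ are not classified. Moonen's theorem for varieties with $h^{2,0}=1$ \cite{Moo} needs no classification, but it needs a deformation with varying periods.

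Here we construct algebraic cycles directly from the Albanese map. The outcome is the following.

\begin{theorem}\label{main}
Let $S$ be a surface with $p_g=q=2$ and surjective Albanese map.
\begin{enumerate}
\item For every $k\ge1$, the subspace $\bigwedge^k\new\subset H^{2k}(S^k,\Q)$ is supported in codimension $k-1$.
\item The Hodge conjecture and the generalized Hodge conjecture hold for all tensor powers of $T$: every Hodge substructure of level at most $2c$ of $T^{\otimes k}\subset H^{2k}(S^k,\Q)$ is supported in codimension $k-c$. In particular all Hodge endomorphisms of $T$ are algebraic.
\item The Hodge conjecture holds for $S\times S$ if $T\not\simeq T_A$. It holds for all powers of $S$ if the Hodge group of $T\oplus H^1(A,\Q)$ is $\Hg(T)\times\Hg(A)$.
\end{enumerate}
Suppose in addition that $S$ has an involution acting as $-1$ on $H^1(S,\Q)$.
\begin{enumerate}
\setcounter{enumi}{3}
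\item The Chow motive $\tra(S)$ is a direct summand of $h^1(C)\otimes h^1(C)$ for a possibly disconnected smooth projective curve $C$. The same is true for $S\times_AA'$, for every isogeny $A'\to A$. These surfaces therefore have finite-dimensional Chow motive and satisfy the Tate conjecture.
\item Question~C of \cite{CP} has a positive answer for $S$, and the Mumford--Tate conjecture holds for $S$.
\end{enumerate}
\end{theorem}

For $k=2$, part (1) is the coniveau statement predicted by Voisin's conjecture on zero-cycles \cite{Vo}. Part (2) covers real multiplication and determinant classes, which are the difficult Hodge classes on powers of K3 surfaces as well, see \cite{Va}. Part (4) is a geometric Kuga--Satake theorem in the spirit of Paranjape's result on double planes branched along six lines \cite{Pa}; see \cite{Fl} for further K3 surfaces. We do not prove (4) and (5) without the involution, nor (3) without its hypotheses.

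The idea is to regard $H^2(S)$ as the cohomology of the sheaf $R\alpha_*\Q$ and to perform tensor operations on this sheaf, by convolution on $A$. Since $\chi(\oo_S)=1$, the cohomology twisted by a general character is of K3 type. Its exterior powers then have Hodge level at most two, and its spin representation has level one. On an abelian surface, level two forces a sheaf with full support to have finite monodromy, so that the Lefschetz $(1,1)$ theorem applies. Level one forces the support to have dimension at most one. The main work for (4) is to show that the spin representation comes from a Hodge module.

The convolution formalism is due to Kr\"amer and Weissauer \cite{KW} and Schnell \cite{Sch}. Hodge cocharacters of its Tannaka groups and the Hodge level were used by Kr\"amer, Lehn and Maculan \cite{KLM} and by Meng and Popa \cite{MP}, and the two lemmas of Subsection \ref{ss:level} follow that circle of ideas. The principal bundles attached to these groups appear in \cite{Kr,Yu}. Our lifting argument is modelled on the lifting of projective Galois representations, compare \cite{Pat}.

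The paper is arranged as follows. Section \ref{s:prel} contains the background on convolution and Hodge modules. In Section \ref{s:ext} we study exterior powers and prove (1)--(3). In Section \ref{s:KS} we carry out the Kuga--Satake construction, see Theorem \ref{KS}. In Section \ref{s:mot} we pass to motives and prove (4) and (5).

\medskip
\noindent\textbf{Notation and conventions.}
Varieties are complex, and surfaces are smooth, projective and connected. We denote by $\tra$ the transcendental Chow motive of a surface \cite{KMP}, with rational coefficients. The Tate and Mumford--Tate conjectures refer to models over finitely generated subfields of $\C$. Throughout, $A$ is an abelian surface, $\hat A$ is its dual, $[n]$ is multiplication by $n$, and $V=H^0(A,\Omega^1_A)$, so that $T^*A=A\times V$.

\section{Preliminaries}\label{s:prel}

\subsection{Convolution}\label{ss:conv}
The convolution $M*N$ of two complexes of $\D_A$-modules is the direct image of $M\boxtimes N$ under addition. A coherent $\D_A$-module is \emph{negligible} if its characteristic variety $\Ch(M)$ does not dominate $V$. For holonomic $M$ this means that the Euler characteristic $\chi(M)$ vanishes \cite{FK}.

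Let $A^\natural$ be the moduli space of flat line bundles on $A$. A \emph{proper linear subvariety} is a translate of $B^\natural\subset A^\natural$, where $B$ is a quotient of $A$ of dimension at most one. We use the following results of \cite{KW,Sch,We,Kr}.

\begin{itemize}
\item[(C1)] If $M$ is holonomic, then $H^i(A,M\otimes L)=0$ for $i\neq0$ and for $L\in A^\natural$ outside finitely many proper linear subvarieties. A simple negligible holonomic module is, up to a flat line bundle, pulled back from a quotient of dimension at most one.
\item[(C2)] The category $\HH$ of holonomic modules modulo negligible ones is Tannakian under convolution; the cohomology modules of $M*N$ in nonzero degrees are negligible. The dual of $M$ is $M^\vee=[-1]^*\mathbb DM$, its dimension is $\chi(M)$, and the objects of dimension one are the Dirac modules $\delta_a$. For very general $L$, the functor $\omega_L=H^0(A,-\otimes L)$ is a fibre functor on the subcategory generated by a given object.
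\item[(C3)] The functor $[n]_*$ is a tensor functor on $\HH$. For every $M$ there is an $n\geq1$ such that $[n]_*M$ has connected Tannaka group.
\end{itemize}

\subsection{The Fourier--Mukai transform}\label{ss:FM}
Let $E$ be the space of triples $(L,\nabla,\lambda)$, where $L\in\hat A$, $\lambda\in\C$ and $\nabla$ is a $\lambda$-connection on $L$. Line bundles are rigidified at the origin. The space $E$ is a vector bundle of rank three over $\hat A$, on which $\Gm$ acts by scaling $(\nabla,\lambda)$. It is also a group scheme over the $\lambda$-line, with fibres $E_1=A^\natural$ and $E_0=\hat A\times V$.

Let $\mathcal R=\bigoplus_k F_k\D_A\lambda^k$ be the Rees algebra. The Fourier--Mukai transform is an equivalence between the bounded derived categories of coherent graded $\mathcal R$-modules and of $\Gm$-equivariant coherent sheaves on $E$ \cite{PR,Sch}. At $\lambda=0$ it is Mukai's transform relative to $V$. At $\lambda=1$ it is the equivalence $D^b_{\rm coh}(\D_A)\simeq D^b_{\rm coh}(A^\natural)$ of Laumon and Rothstein. The latter sends $M$ to a complex with fibres $R\Gamma(A,M\otimes L)$, takes convolution to tensor product, and takes $[n]_*$ to $[n]^*$.

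A vector bundle on $\hat A$ is \emph{homogeneous} if it is an iterated extension of algebraically trivial line bundles. These are exactly the Mukai transforms of the sheaves of finite length \cite{Mu}.

\subsection{Hodge modules and their level}\label{ss:level}
Unless stated otherwise, Hodge modules are pure, polarizable and complex \cite{Sa,PPS}. Their underlying $\D$-modules are semisimple. Each simple summand underlies a Hodge module, unique up to a shift of the Hodge indices.

For a Hodge module $M$ and a very general unitary $L$, we grade $\omega_L(M)$ by the Hodge index $p$. This grading is compatible with convolution and duality. The \emph{level} $\ell(M)$ is the difference between the largest and the smallest degree. If the $\D$-module is simple and non-negligible, it determines the level.

\begin{lemma}\label{level}
Let $M$ be a simple non-negligible Hodge module whose support has dimension $d$. Let $p_0\le p_1$ be the extreme Hodge indices of its generic variation of Hodge structure. Then the degrees $p_0$ and $p_1+d$ occur in $\omega_L(M)$. In particular $\ell(M)\ge d+p_1-p_0$.
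\end{lemma}
\begin{proof}
Let $\mathcal F$ be the first nonzero step of the Hodge filtration of $M$. It is the graded piece of index $p_1+d$ of the de Rham complex, so $H^i(A,\mathcal F\otimes L)$ is the part of degree $p_1+d$ of $H^i(A,M\otimes L)$. As $M$ is simple and $\chi(M)>0$, the sheaf $\mathcal F$ is M-regular \cite{PPS}. A nonzero M-regular sheaf has positive Euler characteristic, so the degree $p_1+d$ occurs. The same argument for the complex conjugate of $M$ gives the degree $p_0$.
\end{proof}

\begin{lemma}\label{cartan}
Let $M$ be a simple non-negligible Hodge module with connected Tannaka group. Then $M*M^\vee$ has a simple summand of level $2\ell(M)$.
\end{lemma}
\begin{proof}
The Tannaka group $G$ acts irreducibly on $U=\omega_L(M)$, so it is reductive and equals the pointwise stabilizer of its invariant tensors. The spaces of invariant tensors come from $\delta_0$-isotypic summands, hence are graded. Thus the cocharacter $\mu$ defining the grading normalizes $G$. The connected group $G\cdot\mu(\Gm)$ is then reductive, with the same derived group as $G$.

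Choose a Borel subgroup of it for which $\mu$ is dominant. The Cartan component of $U\otimes U^\vee$ is irreducible under $G$ and has multiplicity one, so it comes from a Hodge submodule. Its highest and lowest weight vectors have degrees $\ell(M)$ and $-\ell(M)$.
\end{proof}

For $S$ as in Theorem \ref{main} and $L$ very general unitary, (C1) gives
\begin{equation}\label{K3type}
h^{2,0}(S,\alpha^*L)=h^{0,2}(S,\alpha^*L)=\chi(\oo_S)=1 .
\end{equation}
Consequently only the degrees $k-1$, $k$ and $k+1$ can occur in $\bigwedge^kH^2(S,\alpha^*L)$.

\section{Algebraic cycles on the powers of $S$}\label{s:ext}

In this section $S$ is any surface with $p_g=q=2$ and surjective Albanese map, and Hodge modules have rational coefficients. For two complexes of mixed Hodge modules, $\Hom$ denotes morphisms of the underlying constructible complexes. It carries a graded-polarizable mixed Hodge structure. A \emph{Hodge morphism} is a rational element of $W_0\cap F^0$.

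\subsection{Exterior powers}
The following lemma is the inductive step.

\begin{lemma}\label{step}
Let $X$ be smooth projective of pure dimension, and let $f\colon X\to A$ be surjective on each component. Let $Q$ be a Hodge module of weight $4$ on $A$ which on some dense open set $U$ equals $\mathcal L(-1)[2]$, where $\mathcal L$ is a possibly zero local system of type $(0,0)$ with finite monodromy. Then every Hodge morphism $u\colon Q\to Rf_*\Q_X[4]$ is the composite of a Hodge morphism with the Gysin map
\[
R(f\pi)_*\Q_{\widetilde D}(-1)[2]\longrightarrow Rf_*\Q_X[4],
\]
where $\pi\colon\widetilde D\to X$ is a resolution of some divisor $D\subset X$.
\end{lemma}
\begin{proof}
Over $U$, the morphism $u$ is a Hodge class in $H^2(f^{-1}U,f^*\mathcal L^\vee(1))$. On a finite \'etale cover $X'$ of $f^{-1}U$ trivializing $\mathcal L$, it becomes a collection of Hodge classes in $H^2(X',\Q(1))$. These extend to Hodge classes on a smooth compactification. By the Lefschetz $(1,1)$ theorem they vanish on a dense open set. Pull-back by a finite \'etale cover is injective, so there is a divisor $i\colon D\hookrightarrow X$ such that $u$ vanishes on $X\setminus D$. Hence $u$ lifts to $\Hom(Q,Rf_*i_*i^!\Q_X[4])$, and by strictness it lifts to $W_0$ of this group.

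The cone of $\Q_D\to R\pi_*\Q_{\widetilde D}$ has weights $\le0$, since its stalks are the reduced cohomology of proper varieties. Dually, the cone $K$ of $R\pi_*\Q_{\widetilde D}(-1)[-2]\to i_*i^!\Q_X$ has weights $\ge1$, and so $W_0\Hom(Q,Rf_*K[4])=0$. Therefore $u$ lifts further to
\[
W_0\Hom\bigl(Q,R(f\pi)_*\Q_{\widetilde D}(-1)[2]\bigr).
\]
All these $\Hom$ groups have weights $\ge0$, so their subspaces $W_0$ are polarizable pure Hodge structures. By semisimplicity, the lift can be chosen to be a Hodge morphism.
\end{proof}

\begin{prop}\label{wedge}
For every $k\geq1$ there are a smooth projective variety $X_k$ of pure dimension $k+1$ and a morphism $g_k\colon X_k\to S^k$ such that $\bigwedge^k\new\subset g_{k*}H^2(X_k,\Q)$.
\end{prop}
\begin{proof}
The map $\alpha$ is semismall, so $R\alpha_*\Q_S[2]=\Q_A[2]\oplus P_0$ for a Hodge module $P_0$ of weight two. Since $\alpha$ is the Albanese map, $R\Gamma(A,P_0)$ is $\new$, placed in degree zero. Let $\bigwedge^kP_0$ be the alternating summand of the complex $P_0^{*k}$. By the decomposition theorem and (C2),
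\[
\textstyle\bigwedge^kP_0=Q_k\oplus N_k ,
\]
where $Q_k$ is a sum of simple non-negligible Hodge modules of weight $2k$, and $N_k$ is a sum of shifts of negligible ones. The cohomology of $\bigwedge^kP_0$ is concentrated in degree zero and $\chi(N_k)=0$. Hence
\[
R\Gamma(A,N_k)=0,\qquad H^0(A,Q_k)=\textstyle\bigwedge^k\new .
\]

The complex constituents of a simple rational Hodge module have Galois conjugate perverse sheaves. Thus all complex constituents of $Q_k$ are non-negligible. Consider one with support $A$. By Lemma \ref{level} and \eqref{K3type}, its indices satisfy $k-1\le p_0$ and $p_1+2\le k+1$. So the generic variation of $Q_k$ on $A$ has type $(k-1,k-1)$. It is polarizable and, being of geometric origin, has an integral structure. Its monodromy is therefore finite.

Let $s_k\colon S^k\to A$ be the sum of the Albanese maps. We construct inductively $X_k$, $g_k$ and a Hodge morphism
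\[
u_k\colon Q_k(k-1)\longrightarrow R(s_kg_k)_*\Q_{X_k}[2]
\]
such that $g_{k*}\circ H^0(A,u_k)$ is the inclusion of $\bigwedge^k\new$ in $H^{2k}(S^k,\Q)$. For $k=1$ take $X_1=S$.

Given $u_k$, put $X=X_k\times S$ and $f=s_{k+1}\circ(g_k\times{\rm id})$. This map is surjective on each component. Consider
\[
\textstyle Q_{k+1}\longrightarrow(\bigwedge^kP_0)*P_0\longrightarrow Q_k*P_0 .
\]
The second arrow is an isomorphism on global cohomology, because $R\Gamma(A,N_k)=0$. Composing with the convolution of $u_k$ and of the inclusion $P_0\to R\alpha_*\Q_S[2]$ gives a Hodge morphism $u\colon Q_{k+1}(k-1)\to Rf_*\Q_X[4]$. After push-forward to $S^{k+1}$, it induces the inclusion of $\bigwedge^{k+1}\new$. Lemma \ref{step} applies to $u$ and provides $X_{k+1}=\widetilde D$ and $u_{k+1}$.
\end{proof}

This proves Theorem \ref{main}(1). Moreover, a Hodge class in $\bigwedge^k\new$ lifts to a Hodge class in $H^2(X_k,\Q)$. Hence \emph{all Hodge classes in the exterior powers of $T$ are algebraic}.

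\subsection{Tensor powers}
We twist $T$ so that it has weight zero. By Zarhin's theorem \cite{Za}, $F=\End_{\rm Hdg}(T)$ is a totally real or a CM field. Write $T_\C=\bigoplus_\tau T_\tau$ for the decomposition indexed by the embeddings of $F$. Then $\Hg(T)_\C=\prod_\tau {\rm SO}(T_\tau)$ in the first case, with $\dim T_\tau\geq3$. In the second case $\Hg(T)$ is the centralizer of $F$ in ${\rm O}(T)$, so that $\Hg(T)_\C=\prod_{\{\tau,\bar\tau\}}{\rm GL}(T_\tau)$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
The projector onto $T$ is algebraic. The standard conjectures hold for the powers of a complex surface, so the homological motives generated by $S$ form a semisimple Tannakian category \cite{An}. There is thus a group $G$, with $\Hg(T)\subset G\subset{\rm O}(T)$, whose invariants in the tensor powers of $T$ are exactly the algebraic classes. We have just seen that $G$ fixes all Hodge classes in $\bigwedge^\bullet T$.

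If $F$ is totally real, $G$ fixes each line $\det T_\tau\subset\bigwedge^\bullet T_\C$ pointwise. So it preserves $T_\tau$ and acts on it with determinant one. If $F$ is CM, each $e\in F$ with $\bar e=-e$ is a skew endomorphism, hence a Hodge class in $\bigwedge^2T$. These elements generate $F$, so $G$ centralizes $F$. In both cases $G=\Hg(T)$, which is the Hodge conjecture for all $T^{\otimes k}$.

Now let $U\subset T^{\otimes k}$ be an irreducible Hodge substructure of level at most $2c$. Choose a maximal torus of $\Hg(T)_\C$ containing the Hodge cocharacter. The nonzero weights of $T_\C$ are $\pm\varepsilon_1,\dots,\pm\varepsilon_l$, where the $\varepsilon_i$ form a basis of the character group. Every member of the dual basis is, up to sign and conjugacy, a Galois conjugate of the Hodge cocharacter. Since $U$ is rational, every weight $\sum a_i\varepsilon_i$ of $U_\C$ therefore satisfies $|a_i|\le c$ for all $i$.

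If this weight is dominant, write it as $\sum_{j=1}^c\nu_j$, where
\[
\nu_j=\sum_{|a_i|\ge j}{\rm sign}(a_i)\,\varepsilon_i .
\]
For each $j$, the wedge product of the corresponding weight vectors of $T_\C$ is a highest weight vector of weight $\nu_j$. Hence all constituents of $U_\C$ occur in $(\bigwedge^\bullet T_\C)^{\otimes c}$. It follows that there is a surjection of Hodge structures
\[
\textstyle\bigwedge^{k_1}T\otimes\dots\otimes\bigwedge^{k_b}T\longrightarrow U,\qquad b\le c,\quad k_j\geq1 .
\]
It is algebraic by the first part of the proof. By Proposition \ref{wedge}, $U$ lies in the image of a map
\[
H^{2b}(X_{k_1}\times\dots\times X_{k_b},\Q)\longrightarrow H^{2k}(S^k,\Q)
\]
induced by an algebraic cycle. This cycle has dimension $k+b$. Its projection to $S^k$ supports $U$ and has codimension at least $k-b\ge k-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
As a homological motive, $S$ is the sum of $A$, of $T$ and of Lefschetz motives. The Hodge conjecture holds for all powers of an abelian surface \cite{MZ}. If the Hodge group is a product, every Hodge class in $T^{\otimes k}\otimes H^*(A^m,\Q)$ is a sum of products of Hodge classes of the two factors, and (2) applies. On $S\times S$, the only Hodge classes not covered by (2) and \cite{MZ} correspond to morphisms $T\to T_A$. Both Hodge structures are irreducible, so these morphisms vanish if $T\not\simeq T_A$.
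\end{proof}

\begin{rem}
Algebraic classes are fixed by an open subgroup of the Galois group. So (2) implies, for every $S$, one half of the Mumford--Tate conjecture for $T$: the connected $\ell$-adic monodromy group is contained in the Mumford--Tate group.
\end{rem}

\section{A Kuga--Satake construction by convolution}\label{s:KS}

\subsection{Roots of Hodge modules}
We first give a criterion for a $\D$-module to underlie a Hodge module. It adapts Simpson's description of variations of Hodge structure as fixed points of the circle action \cite{Si}.

We need the following results of Sabbah and Mochizuki, see \cite[Chapters 17--19]{Mo11} and \cite[Chapter 11]{Mo15}. By a \emph{twistor module} we mean a purely imaginary polarizable wild pure twistor $\D$-module. Such a $\mathcal T$ has a holonomic specialization $\Xi_\lambda\mathcal T$ for each $\lambda\ne0$.
\begin{itemize}
\item[(T1)] The functor $\Xi_1$ is an equivalence from twistor modules of a given weight to semisimple holonomic modules. If $\Xi_1\mathcal T$ underlies a Hodge module, then $\Xi_\lambda\mathcal T\simeq\Xi_1\mathcal T$ for all $\lambda\neq0$.
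\item[(T2)] Twistor modules are stable under external products and satisfy the decomposition theorem for projective direct images. Both operations commute with $\Xi_\lambda$. In particular $\chi(\Xi_\lambda\mathcal T)$ is independent of $\lambda$.
\item[(T3)] A simple $\mathcal T$ is determined by a wild harmonic bundle $(\mathcal F,\vartheta,h)$ on a dense open subset of its support. There, for $|\lambda|=1$, the module $\Xi_\lambda\mathcal T$ is the flat bundle attached to $(\mathcal F,\lambda^{-1}\vartheta,h)$.
\end{itemize}

\begin{prop}\label{root}
Let $M$ be a simple non-negligible holonomic module with connected Tannaka group. If $M*M^\vee$ is isomorphic in $\HH$ to a Hodge module, then $M$ underlies a Hodge module.
\end{prop}
\begin{proof}
Let $r=\chi(M)$. In $\HH$, the power $M^{*r}$ is a summand of $\det(M)*(M*M^\vee)^{*r}$, and $\det(M)$ is a Dirac module. So the non-negligible simple summands of $M^{*r}$ underlie Hodge modules. Write $M=\Xi_1\mathcal T$ and $M_\lambda=\Xi_\lambda\mathcal T$. Applying (T1) and (T2) to the summands of $\mathcal T^{*r}$, we find
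\[
M_\lambda^{*r}\simeq M^{*r}\quad\text{in }\HH .
\]

Let $G$ be the Tannaka group of $M\oplus M_\lambda$. The characters of the two summands have the same $r$-th power and the same value at the identity, so they agree on $G^\circ$. The first representation is irreducible on $G^\circ$ by hypothesis. Hence the two representations are isomorphic on $G^\circ$, and differ by a character of $G/G^\circ$. In other words, $M_\lambda\simeq\delta_{a(\lambda)}*M$ in $\HH$ for a torsion point $a(\lambda)$.

Choose an uncountable subset $\Lambda$ of the unit circle on which $a(\lambda)$ is constant. The module $M_\lambda$ has the same irreducible support and the same generic rank as $M$. So it coincides generically with its constituent $\delta_{a(\lambda)}*M$. By (T3), the meromorphic flat bundles attached to $(\mathcal F,\lambda^{-1}\vartheta,h)$, for $\lambda\in\Lambda$, are irreducible and mutually isomorphic.

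Consider a boundary divisor of a good compactification. The irregular values of these flat bundles are those of $\vartheta$ multiplied by $\lambda^{-1}$. They form a finite set independent of $\lambda\in\Lambda$, so they vanish and the harmonic bundle is tame. The logarithms of the absolute values of the eigenvalues of the local monodromy are, up to a fixed nonzero factor, the numbers ${\rm Im}(\beta/\lambda)$, where $\beta$ runs over the eigenvalues of the residue of $\vartheta$. This finite set is also independent of $\lambda\in\Lambda$, so all $\beta$ vanish.

Thus all $(\mathcal F,\lambda^{-1}\vartheta,h)$ are tame and purely imaginary. On an irreducible flat bundle such a harmonic metric is unique up to a scalar \cite{Mo07}. We obtain an isometry $(\mathcal F,\vartheta,h)\simeq(\mathcal F,t\vartheta,h)$ with $t$ not a root of unity. Its eigenvalues are constant, being locally holomorphic of absolute value one. As in \cite[Lemma 4.1]{Si}, its eigenspaces make $(\mathcal F,\vartheta,h)$ a polarized complex variation of Hodge structure. By (T3), $M$ underlies the Hodge module extending this variation.
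\end{proof}

\subsection{The spin module}

\begin{theorem}\label{KS}
Let $\alpha\colon S\to A$ be a surjective morphism from a surface with $\chi(\oo_S)=1$, and let $\sigma$ be an involution of $S$ with $\alpha\circ\sigma=-\alpha$. Let $P$ be the $\D$-module direct image of $\oo_S$. Then there are an integer $n\ge1$ and simple Hodge modules $M_1,\dots,M_s$, each supported on a point or a curve, such that $[n]_*P$ is a direct summand of $\bigoplus_{i,j}M_i*M_j^\vee$ in $\HH$.
\end{theorem}
\begin{proof}
\emph{Step 1: an orthogonal bundle.}
Let $K$ be the perfect complex on $E$ obtained by pushing forward the universal $\lambda$-de Rham complex. Its fibres are
\[
R\Gamma\bigl(S,(\Omega^\bullet_S\otimes\alpha^*L,\alpha^*\nabla)\bigr)[2].
\]
It is $\Gm$-equivariant, with $t$ acting on $\Omega^p_S$ by $t^{p-1}$.

On $E_1$ it is the transform of $P$. By (C1), it is a vector bundle outside a finite union $\Sigma=-\Sigma$ of proper linear subvarieties. On $E_0$ it is the transform of the coherent sheaf ${\rm gr}^FP$ on $A\times V$, by Saito's strictness theorem, see \cite{PS}. This sheaf is finite and flat over a dense conic open set $V^\circ\subset V$. So $K$ restricts to a homogeneous vector bundle on $\hat A\times\{\theta\}$ for $\theta\in V^\circ$.

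The closure of $\Gm\Sigma$ meets $E_0$ over finitely many proper linear subspaces of $V$, and we remove these from $V^\circ$. Put
\[
E^\circ=E\setminus\bigl(\overline{\Gm\Sigma}\cup(\hat A\times(V\setminus V^\circ))\bigr).
\]
Its complement has codimension at least two, and $\mathcal E=K|_{E^\circ}$ is an equivariant vector bundle.

The rigidification gives a canonical isomorphism $[-1]^*(L,\nabla)\simeq(L,\nabla)^{-1}$. Hence the formula
\[
(x,y)\longmapsto\int_Sx\cup\sigma^*y
\]
defines a $\Gm$-invariant bilinear form on $\mathcal E$. It is nondegenerate by Serre duality. It is symmetric because $\sigma^2=1$ and the classes have even degree. If the rank of $\mathcal E$ is odd, we replace $\mathcal E$ by $\mathcal E\oplus\oo$ and $P$ by $P\oplus\delta_0$, giving $\delta_0$ the Hodge type $(1,1)$.

\emph{Step 2: a spinor bundle.}
The Clifford algebra $\mathcal C$ of $\mathcal E$ is now an equivariant Azumaya algebra, of degree $r$ say. The obstruction to lifting its structure group from ${\rm PGL}_r$ to ${\rm SL}_r$ lies in
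\[
H^2_{\Gm}(E^\circ,\mu_r)=H^2_{\Gm}(E,\mu_r)=H^2(\hat A,\mu_r)\oplus H^2(B\Gm,\mu_r).
\]
The first equality holds by purity, and the second because $E$ is a vector bundle over $\hat A$. The two summands are killed by pull-back along $[r]\colon E\to E$ and along the $r$-th power map of $\Gm$, respectively. So there is a vector bundle $\W$ on $[r]^{-1}E^\circ$ with
\begin{equation}\label{spinor}
\det\W\simeq\oo,\qquad \W\otimes\W^\vee\simeq[r]^*\mathcal C\simeq[r]^*\textstyle\bigwedge^\bullet\mathcal E ,
\end{equation}
which is equivariant for the $r$-fold cover of $\Gm$. The kernel of that cover acts on $\W$ by a character. After twisting the linearization, $\W$ is therefore $\Gm$-equivariant.

For $\theta\in V^\circ$ let $\W_\theta$ be its restriction to $\hat A\times\{\theta\}$. Since the determinant is trivial, $\W_\theta^{\otimes r}$ is a summand of the homogeneous bundle $(\W_\theta\otimes\W_\theta^\vee)^{\otimes r}$. Thus $\W_\theta$ is nef with trivial determinant. By \cite{DPS} it is an iterated extension of unitary flat bundles. As $\pi_1(\hat A)$ is abelian, $\W_\theta$ is homogeneous.

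\emph{Step 3: a holonomic module.}
Extend $\W$ to an equivariant coherent sheaf on $E$, and let $\widetilde N$ be the corresponding complex of graded $\mathcal R$-modules. Let $N$ be its specialization at $\lambda=1$ and $\widetilde N_0$ its derived reduction modulo $\lambda$. By Step 2, the restriction of $\widetilde N_0$ to $A\times V^\circ$ is a sheaf in degree zero, finite over $V^\circ$.

The module $H^i(\widetilde N)/\lambda$ embeds in $H^i(\widetilde N_0)$, and its support contains $\Ch(H^iN)$. It follows that $H^iN$ is negligible for $i\ne0$, and that $\Ch(H^0N)$ is finite over $V^\circ$.

Let $M$ be the largest holonomic submodule of $H^0N$. The quotient $H^0N/M$ has no nonzero holonomic submodule. By the purity theorem of Gabber and Kashiwara \cite[Chapter 2]{Ka}, all components of its characteristic variety have dimension greater than two. They cannot meet $A\times V^\circ$, so $H^0N/M$ is negligible.

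\emph{Step 4: its square.}
Let $\mathcal Q$ be the Verdier quotient of $D^b_{\rm coh}(\D_A)$ by the complexes with negligible cohomology. These form an ideal for convolution, by the estimate for characteristic varieties of proper direct images. The standard $t$-structure descends to $\mathcal Q$, and its heart is the category of coherent modules modulo negligible ones. Subquotients of holonomic modules are holonomic, so $\HH$ is a full tensor subcategory of $\mathcal Q$.

A coherent sheaf on a proper linear subvariety of $A^\natural$ is the transform of a twisted pull-back from a quotient of $A$ of smaller dimension, and such a pull-back is negligible. By d\'evissage, all complexes supported on $[r]^{-1}\Sigma$ have inverse transform zero in $\mathcal Q$. The inverse transform thus induces a tensor functor
\[
D^b_{\rm coh}\bigl(A^\natural\setminus[r]^{-1}\Sigma\bigr)\longrightarrow\mathcal Q .
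\]
It sends $[r]^*\mathcal E$ to $[r]_*P$. By Step 3 it sends $\W$ to $M$, and hence $\W^\vee$ to $M^\vee$. From \eqref{spinor} we get
\begin{equation}\label{square}
M*M^\vee\simeq\textstyle\bigoplus_k\bigwedge^k[n]_*P\quad\text{in }\HH ,
\end{equation}
with $n=r$.

\emph{Step 5: its support.}
By (C3), after pushing forward $M$ and enlarging $n$, we may assume that $M$ has connected Tannaka group. The right side of \eqref{square} is a sum of Hodge modules, hence semisimple. So the unipotent radical of the group acts trivially on $\End(\omega_L(M))$, and must be trivial. We can therefore write $M=\bigoplus M_i$ in $\HH$, with $M_i$ simple and non-negligible. Each $M_i$ has connected Tannaka group.

Each $M_i*M_i^\vee$ is a summand of \eqref{square}, so $M_i$ underlies a Hodge module by Proposition \ref{root}. Formula \eqref{K3type} holds for $S$, and shows that every $\bigwedge^k[n]_*P$ has level at most two. Lemma \ref{cartan} now gives $\ell(M_i)\le1$, and Lemma \ref{level} shows that the support of $M_i$ has dimension at most one. The summand $k=1$ of \eqref{square} is $[n]_*P$.
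\end{proof}

\section{Motives and the Mumford--Tate conjecture}\label{s:mot}

Let $S$ be as in Theorem \ref{main}, with an involution $\sigma$ acting as $-1$ on $H^1(S,\Q)$. After translating $\alpha$ we have $\alpha\circ\sigma=-\alpha$, so Theorem \ref{KS} applies.

By a \emph{product cover} we mean a surjective map $f\colon C_1\times C_2\to A$ of the form $f_1(x)+f_2(y)$, where the $C_i$ are smooth projective curves. The base change of a product cover along an isogeny $A'\to A$ is dominated by finitely many product covers of $A'$. Indeed, one takes the components of $(C_1\times_AA')\times(C_2\times_AA')$. In what follows, local systems are considered on sufficiently small dense open sets.

\begin{lemma}\label{const}
Every irreducible constituent $\rho$ of the local system $\alpha_*\C$ occurs in $f_*\C$ for some product cover $f$.
\end{lemma}
\begin{proof}
Let $P_\rho$ be the simple summand of $P$ extending $\rho$. Suppose first that it is negligible. By (C1), either $\rho$ is a character of $\pi_1(A)$ of finite order, or it becomes an external product on a product of two elliptic curves isogenous to $A$. In both cases it is trivial on some product cover.

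Otherwise choose a non-negligible simple summand of $[n]_*P_\rho$, and let $\rho'$ be its generic local system. Then $\rho'$ has finite monodromy and $\rho$ occurs in $[n]^*\rho'$. By Theorem \ref{KS}, the chosen summand is a constituent of some $M_i*M_j^\vee$. Its support is $A$, so $M_i$ and $M_j^\vee$ are supported on curves, whose normalizations define a product cover $f\colon C_1\times C_2\to A$. Moreover $\rho'$ occurs in $f_*(\tau_1\boxtimes\tau_2)$, where $\tau_1$ and $\tau_2$ are irreducible local systems on open subsets of the two curves.

By adjunction $\tau_1\boxtimes\tau_2$ is a quotient of $f^*\rho'$. So $\tau_1$ and $\tau_2$ have finite monodromy, and after passing to covers of the curves we may assume that $\rho'$ occurs in $f_*\C$. Base change along $[n]$ gives the assertion for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Choose finitely many product covers $Y_j\to A$ accounting for all constituents of $\alpha_*\C$. Take a finite Galois extension of $\C(A)$ containing $\C(S)$ and all $\C(Y_j)$. Let $\Gamma$ be its group, let $\Gamma_S$ and $\Gamma_j$ be the corresponding subgroups, and let $X$ be a $\Gamma$-equivariant smooth projective model.

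Morphisms between transcendental motives of surfaces are determined at generic points \cite{KMP}. Hence $\Gamma$ acts on $\tra(X)$, and pull-back and trace give
\[
\tra(S)\simeq\tra(X)^{\Gamma_S},\qquad\tra(Y_j)\simeq\tra(X)^{\Gamma_j}.
\]
By Lemma \ref{const}, the representation $\Q[\Gamma/\Gamma_S]$ is a summand of a multiple of $\bigoplus_j\Q[\Gamma/\Gamma_j]$. Applying $\Hom_\Gamma(-,\tra(X))$, we find that $\tra(S)$ is a summand of a multiple of $\bigoplus_j\tra(Y_j)$. This is a summand of $h^1(C)\otimes h^1(C)$, where $C$ is a disjoint union of enough copies of the curves involved.

The conclusion of Lemma \ref{const} is preserved by base change along an isogeny, so the same proof works for $S\times_AA'$. The other summands of the motive of a surface are Lefschetz motives and twists of $h^1$ of abelian varieties. So these motives are of abelian type, and finite-dimensional by \cite{Ki}. Faltings' theorem gives the Tate conjecture for divisors on $C\times C$, and it passes to the surfaces through the algebraic correspondences just constructed.
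\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
From here we can argue as in \cite{CP,GP}. There are a K3 surface $Z$ and an isomorphism of Hodge structures $T\simeq T_Z$ \cite{CP}. The Andr\'e motive of $Z$ is abelian \cite[Th\'eor\`eme 7.1]{An}, and that of $S$ is abelian by (4). Hodge classes on abelian motives are motivated \cite[Th\'eor\`eme 0.6.2]{An}, so the isomorphism is motivated. This answers Question~C.

The motives of $S$ and of $A\times Z$ consequently generate the same Tannakian category. The Mumford--Tate conjecture holds for $A\times Z$ by Commelin's theorems \cite{Com16,Com19}, and hence for $S$.
\end{proof}

\begin{rem}
The involution enters only through the quadratic form in Step 1 of Theorem \ref{KS}. Nothing is required of its fixed locus or of the quotient $S/\sigma$, and $S$ need not dominate a K3 surface carrying $T$.
\end{rem}

\end{document}
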